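\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\bv}{{\bf v}}
\newcommand{\err}{\mathfrak e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title[The CH equation as a limit of the Euler equations]{The Camassa-Holm equation as a leading order limit of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In its classical derivations the Camassa-Holm equation is a higher order model, and its peakons and breaking waves lie outside the range of validity. We prove that the equation is the leading order limit of the Euler equations for long waves on a sheared current with a thin vortex layer on the bed. Every solution whose momentum is a nonnegative finite measure, and in particular every interaction of peakons, is a limit of exact flows; in the periodic case it is also a limit of free surfaces of gravity water waves. In a channel with an inlet the convergence holds for odd breaking solutions, up to the breaking time.
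\end{abstract}

\maketitle

\section{Introduction}

Two features set the Camassa-Holm (CH) equation \cite{CH,FF} apart from the classical models for long waves: it has peaked solitons, and it has smooth solutions that break \cite{CE,CE2}. Whether these features describe the motion of a fluid has long been debated. Constantin and Lannes \cite{CL}, building on formal work of Johnson \cite{Jo} and on the justification of the Green-Naghdi equations \cite{AL}, proved that the equation approximates irrotational shallow water waves of moderate amplitude. In their regime, however, the terms that distinguish it from the Korteweg-de Vries equation are small corrections. The rescaling that gives all the terms the same size brings the wavelength down to the depth, so that peakons and breaking are not covered by the approximation theorem. The same holds for the formal derivation over a shear flow in \cite{Jo2}. The difficulty was noted in \cite{Jo,DGH}. Bhatt and Mikhailov \cite{BM} computed the first neglected terms, found that after rescaling they are as large as those retained, and concluded that the CH equation cannot be a long wave limit in hydrodynamics. Exact embeddings of the equation into the Euler equations are known \cite{GV,NV}, but they use an auxiliary weighted cone or curved manifold.

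The aim of this paper is to show that, once vorticity is allowed, a homogeneous ideal fluid over a flat bed does have a long wave regime whose dominant balance is the full CH equation. We prove convergence with a rate, on any bounded interval of the CH time, and at the regularity of peakons. To our knowledge this is the first such derivation.

\subsection{Long wave asymptotics over a sheared current}

We first consider a fluid between the bed $y=0$ and a lid $y=h$; the lid is replaced by a free surface in \S\ref{sectsurf}. The velocity is $\bv=(v_1,v_2)=(-\psi_y,\psi_x)$, and the Euler equations read
\begin{equation}\label{euler}
	\omega_t+\{\psi,\omega\}=0,\qquad \Delta\psi=\omega,\qquad
	\psi=\Psi\ \mbox{ at }y=0,h,
\end{equation}
where $\{\psi,\omega\}=\psi_x\omega_y-\psi_y\omega_x$ and $\Psi(y)=\int_0^yU$ is the stream function of a current $(-U(y),0)$.

\begin{defi}\label{deficurrent}
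	A current $U\in C^\infty([0,1])$ is \emph{admissible} if it is concave, $U(y)=y$ on $[0,4a]$ for some $a>0$, $U$ is affine near $y=1$, and $U(1)=0$.
\end{defi}

We fix such a current and set $V=-U''/U\geq0$. There is a smooth nonincreasing function $f$ on $\R$, equal to $1$ on $(-\infty,\Psi(4a)]$ and constant on $[\Psi(1),\infty)$, such that $U'=f(\Psi)$; then $f'(\Psi)=-V$.

For $h=1$, the function $U$ is the Dirichlet ground state of the Rayleigh operator $-\partial_y^2-V$ on $(0,h)$, with eigenvalue $0$. The derivative of this eigenvalue with respect to $h$ is $-U'(1)^2/\int U^2<0$. We take $h$ slightly smaller than $1$, denote the lowest eigenvalue by $\eps^2$, and use $\eps$ as parameter. Let $e$ be the eigenfunction with $e'(0)=1$, and $\nu=\int_0^he^2$. The other eigenvalues stay away from zero, $e=U+O(\eps^2)$ with all derivatives, and Green's formula gives
\begin{equation}\label{green}
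	-U(h)e'(h)=\eps^2\int_0^heU=\eps^2\nu\,(1+O(\eps^2)).
\end{equation}
Thus the speeds of the current on the two walls differ by a quantity of order $\eps^2$. Our scaling is
\begin{equation}\label{scaling}
	X=\eps x,\qquad \tau=\delta t,\qquad \delta=\eps^N,\quad N\geq N_0,
\end{equation}
where $N_0$ is a numerical constant that we do not try to optimize. The variable $X$ ranges over $\X=\R$ or $\X=\R/L\mathbb Z$, and $S$ denotes the corresponding strip in $(x,y)$.

The mechanism is explained by the following formal computation. Raise the vorticity from $1$ to $1+\gamma$ in a thin layer $0<y<\rho(t,x)$, and let $b(t,x)$ be the velocity induced along the bed by the outer flow. On the edge of the layer $\psi\approx\frac12(1-\gamma)\rho^2-b\rho$, so that
$$
	\rho_t+(b\rho)_x+(\gamma-1)\rho\rho_x\approx0.
$$
If $\gamma=1$, the velocity that the layer induces on itself cancels the shear, and its momentum $m=\rho^2/2$ satisfies $m_t+bm_x+2b_xm\approx0$. In turn the layer forces the nearly resonant mode $e$, which gives $\nu(\eps^2-\dx^2)b\approx m$. These two relations form the CH equation. The wave has length $1/\eps$ and amplitude $\delta/\eps$, and the layer has thickness $\sqrt{\delta\eps}$.

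Some of these ingredients have a history. Layers of uniform vorticity were studied by Pullin \cite{Pu} and by Stern and Pratt \cite{SP}. The resonance of a long wave with the flow speed at a boundary was analyzed formally, for internal waves, by Voronovich, Pelinovsky and Shrira \cite{VPS}. Gibbons, Holm and Tronci \cite{GHT} observed that the first moment of a Vlasov density obeys an equation of CH type when the Hamiltonian depends on this moment alone. Here we have to prove that the Euler equations enforce such a closure.

\subsection{The Camassa-Holm equation and its peakons}

The CH equation is $\mu_\tau+u\mu_X+2u_X\mu=0$, where $\mu=u-u_{XX}$ is the momentum. If $p$ denotes the Green function of $1-\partial_X^2$ on $\X$, it can be written
\begin{equation}\label{CH}
	u_\tau+uu_X+p'*\big(u^2+\tfrac12u_X^2\big)=0.
\end{equation}

\begin{defi}\label{defisol}
	A \emph{solution with bounded momentum} on $[0,T]$ is a distributional solution $u\in C([0,T];H^1(\X))$ of (\ref{CH}) such that $\mu(\tau)$ stays bounded in the space of finite measures.
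\end{defi}

Nonnegative finite measures generate global solutions of this kind \cite{CM}. Examples are the peakon $ce^{-|X-c\tau|}$, $c>0$, and the multipeakons with positive amplitudes. Theorem \ref{theo1} shows that for each such solution there are exact solutions of (\ref{euler}) with
$$
	v_1=-U(y)+\frac{\delta}{\eps}\Big(U'(y)\,u(\delta t,\eps x)+O(\sqrt\eps)\Big),
$$
uniformly for $0\leq t\leq T/\delta$ and $y\geq a$. In the periodic case, Theorem \ref{theo2} provides smooth gravity water waves, at small Froude number, whose rescaled surface elevation converges to $-u$ up to an additive constant.

The main difficulty is that the CH time is much longer than the turnover time of the layer, whose edge may fold and shed filaments. We make no use of its regularity. We show instead that the self-energy of the layer is a sum of nonnegative terms, and that it controls the momentum flux which the CH equation omits (Lemmas \ref{lemdefect} and \ref{lemstress}). The outer flow is handled with a version of Arnold's energy-Casimir functional \cite{Ar}.

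\subsection{Wave breaking}

Breaking requires a momentum that changes sign, whereas the momentum of the layer is nonnegative. A change of sign is produced by reflection. If the current enters the channel through an inlet, the limit is an odd solution of (\ref{CH}), and a wave that travels upstream meets its own image and breaks. Theorem \ref{theo3} proves convergence on every time interval that ends before the breaking time. It covers smooth breaking solutions and the collision of a peakon with the opposite antipeakon.

The scope of these results should be kept in mind. The regime involves two tuned quantities, namely the depth and the vorticity of the layer, and it does not affect the analysis of irrotational waves in \cite{BM}. Breaking is obtained under a lid and for odd solutions only. We have no such result for general momenta of changing sign, nor for the Degasperis-Procesi equation.

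\section{Derivation of the asymptotic equation for the momentum of the layer}

Norms on $S$ are written $\|\cdot\|$, norms of functions of one variable $|\cdot|$, and $\la\cdot,\cdot\ra$ is the scalar product of $L^2(S)$. Constants may depend on $U$, $L$, $N$, and on the numbers $A$, $T$ and the solution $u$ introduced below, but not on $\eps$, which is always small. We write $O_*(\delta^j)$ for a quantity bounded by $C\eps^{-c}\delta^j$, where $c$ is a numerical constant. Only finitely many such $c$ occur, and $N_0$ is chosen so that every $O_*(\delta)$ below is $O(\eps^2)$.

We consider the global Yudovich solutions \cite{Yu} of (\ref{euler}) with $\omega-U'\in L^2\cap L^\infty$. Their vorticity is carried by a measure preserving flow with bounded velocity. We split it as
$$
	\omega=U'+\chi+w,\qquad \psi=\Psi+\phi,\qquad q:=w+V\phi,
$$
where $\chi$ and $U'+w$ are transported separately. The layer $\chi$ has compact support and values in $[0,1]$, and $U'+w$ has values in the range of $f$. In particular $w$, $\phi$ and $q$ are uniformly bounded. Since $w_t+\{\psi,w\}=UV\phi_x$, we have for test functions $H(x,y)$
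\begin{equation}\label{weak}
	\frac{d}{dt}\la\chi,H\ra=\la\chi,\{\psi,H\}\ra,\qquad
	\frac{d}{dt}\la w,H\ra=-\la q,UH_x\ra+\la w,\{\phi,H\}\ra.
\end{equation}
Let $G_0=(-\Delta)^{-1}$ and $G=(-\Delta-V)^{-1}$, with Dirichlet conditions. From $(\Delta+V)\phi=\chi+q$ we get
\begin{equation}\label{split}
	\phi=\phi^0+Y+Z,\qquad \phi^0=-G_0\chi,\quad Y=G(V\phi^0),\quad Z=-Gq,
\end{equation}
and $\phi^0+Y=-G\chi$. Thus $\phi^0$ is the field of the layer, $Y$ is the static response of the current, and $Z$ is the remainder. The momentum of the layer and its rescaled version are defined by
\begin{equation}\label{momentum}
	m(t,x)=\int_0^hy\chi\,dy=\nu\delta\eps\,\mu^\eps(\delta t,\eps x).
\end{equation}

\subsection{The response of the current}

We call a kernel \emph{regular} if it is bounded, together with each of its $y$-derivatives, in the Schwartz class of the variable $x\in\R$, uniformly in $y$ and $\eps$. Kernels act by convolution in $x$, on periodic functions as well. The Poisson kernel of the bed, given by
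$$
	\widehat\Pi_0(\xi,y)=\frac{\sinh(\xi(h-y))}{\sinh(\xi h)},
$$
is regular on $y\geq a$. On the infinite strip we set
$$
	R=G(V\Pi_0),\qquad k=R_y(\cdot,0),\qquad \Pi=\Pi_0+R.
$$
Then $\Pi$ is the Poisson kernel of $\Delta+V$.

\begin{lemm}\label{lemkernel}
	The kernel $R-ke$ is regular, and
	$$
	\widehat k(\xi)=\frac{\widehat\jmath(\xi)}{\nu(\xi^2+\eps^2)},
	$$
	where $j$ is real, even and regular, with $\int j=1+O(\eps^2)$. Each Schwartz seminorm of $k$, and of $\Pi$ on $y\geq a$, is bounded by a power of $1/\eps$.
\end{lemm}

\begin{proof}
Separating the component along $e$ gives
$$
	\widehat R=\frac{\beta(\xi)\,e}{\nu(\xi^2+\eps^2)}+\widehat R^\perp,\qquad
	\beta(\xi)=\int_0^heV\widehat\Pi_0\,dy.
$$
The function $V\widehat\Pi_0$ decays exponentially in $\xi$ with all its derivatives, and $-\partial_y^2-V$ is uniformly positive on the orthogonal complement of $e$. Hence $\beta$ and $\widehat R^\perp$, which are real and even in $\xi$, are Fourier transforms of regular kernels. Since $e'(0)=1$, we have $R-ke=R^\perp-R_y^\perp(\cdot,0)e$ and $\widehat\jmath=\beta+\nu(\xi^2+\eps^2)\widehat R_y^\perp(\xi,0)$. Finally,
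$\beta(0)=-\int_0^h(e''+\eps^2e)(1-y/h)\,dy=1+O(\eps^2)$.
\end{proof}

\subsection{The defect of the layer}

In this subsection $\chi$ is supported in $y\leq2a$, where $\Psi=y^2/2$. We define its \emph{defect} by
$$
	D=\la\chi,\Psi\ra-\tfrac12\|\nabla\phi^0\|_2^2,
$$
and we set
$$
	M=\int_y^h\chi\,dy',\qquad r=\phi^0_y+M,\qquad
	d(x)=\int_0^h\chi(x,y)\int_0^yy'\big(1-\chi(x,y')\big)\,dy'dy.
$$
Note that $d\geq0$ because $0\leq\chi\leq1$, and that $d=0$ if $\chi={\bf 1}_{\{y<\rho(x)\}}$. This is where the value of the vorticity in the layer is used.

\begin{lemm}\label{lemdefect}
	One has
	\begin{equation}\label{defect}
	D=\int d\,dx+\tfrac12\|\phi^0_x\|_2^2+\tfrac12\|r\|_2^2,
	\end{equation}
	and
	\begin{equation}\label{control}
	|m|_2^2+\|\phi^0\|_2^2+\|\phi^0\|_3^2+\|y\phi^0_y\|_2^2+\la\chi,y^3\ra\lesssim D.
	\end{equation}
\end{lemm}

\begin{proof}
Since $M_y=-\chi$, we have $\|\nabla\phi^0\|_2^2=-\la M,\phi^0_y\ra$, and therefore $\|\phi_x^0\|_2^2+\|r\|_2^2=\|M\|_2^2-\|\nabla\phi^0\|_2^2$. With $n=\int_0^yy'\chi\,dy'$, Fubini's theorem gives $\int M^2dy=2\int\chi n\,dy$, so that
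\begin{equation}\label{dform}
	2d=\int_0^h(y^2\chi-M^2)\,dy.
\end{equation}
This proves (\ref{defect}).

Next, $m=\int M\,dy=\int r\,dy$, and $yM\leq m$, while $|\phi^0|\leq m+\int|r|\,dy$. This bounds $|m|_2$, $\|y\phi^0_y\|_2$ and $\sup_y|\phi^0(\cdot,y)|_2$ by $C\sqrt D$. The $L^3$ bound follows by integrating $|\phi^0|_3^3\lesssim|\phi^0|_2^{5/2}|\phi^0|_{H^1}^{1/2}$ in $y$. Lastly,
$$
	\tfrac12\int y^3\chi\,dy=\int y\chi\,(\tfrac12y^2-n)\,dy+\int n_yn\,dy\leq d+\tfrac12m^2.
	\eqno\qedhere
$$
\end{proof}

The transport of the layer by the shear and by its own field is measured by
$$
	\mathcal S(H)=\la\chi,\{\Psi+\phi^0,H\}\ra.
$$
We call $H$ an \emph{outer field} if it is harmonic in $0<y<3a$ and vanishes on the bed. It then extends as an odd harmonic function of $y$, and we set
$$
	\theta_H=H_y(\cdot,0),\qquad
	[H]=\max_{2\leq|\alpha|\leq4}\ \sup_{y\leq2a}|\partial^\alpha H|.
$$
By Taylor's formula, $H^\sharp=H-y\theta_H$ satisfies, for $y\leq 2a$,
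\begin{equation}\label{taylor}
	|H^\sharp_x|\lesssim[H]\,y^3,\qquad |H^\sharp_y|\lesssim[H]\,y^2.
\end{equation}
Since $H_{yy}=-H_{xx}$, interior estimates for harmonic functions give $[H]\lesssim\|H_x\|_2$.

\begin{lemm}\label{lemstress}
	For $\theta\in W^{2,\infty}$ and for every outer field $H$,
	$$
	|\mathcal S(y\theta)|\lesssim|\theta'|_{W^{1,\infty}}D,\qquad
	|\mathcal S(H)|\lesssim[H]\,D.
	$$
\end{lemm}

\begin{proof}
We write $\varphi$ for $\phi^0$. Since $\chi=\Delta\varphi$, and $\varphi=0$ on the walls, integrations by parts give
\begin{align*}
	\iint\chi\theta\varphi_x&=\tfrac12\iint\theta'(\varphi_y^2-\varphi_x^2),\\
	\iint\chi\theta'y\varphi_y&=\tfrac12\iint\theta'(\varphi_x^2-\varphi_y^2)
	-\iint\theta''y\varphi_x\varphi_y+\tfrac h2\int\theta'\varphi_y^2(x,h)\,dx.
\end{align*}
As $\{\Psi+\varphi,y\theta\}=\theta\varphi_x-\theta'y(y+\varphi_y)$, it follows that
$$
	\mathcal S(y\theta)=\iint\theta'(\varphi_y^2-\varphi_x^2-y^2\chi)
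	+\iint\theta''y\varphi_x\varphi_y-\tfrac h2\int\theta'\varphi_y^2(x,h)\,dx.
$$
We have $\varphi_y^2-M^2=2r\varphi_y-r^2$. Moreover $r_y=-\varphi_{xx}$, so that $\int r\varphi_y\,dy=\int\varphi\varphi_{xx}\,dy$. Together with (\ref{dform}), this yields
\begin{align*}
	\mathcal S(y\theta)={}&-\int\theta'\Big(2d+\tfrac h2\varphi_y^2(x,h)\Big)dx
	-\iint\theta'(r^2+3\varphi_x^2)\\
	&+\iint\theta''\varphi_x(y\varphi_y-2\varphi).
\end{align*}
Since $\varphi$ is harmonic in $y>2a$ and vanishes on the lid, $|\varphi_y(\cdot,h)|_2\lesssim\|\varphi\|_2$. The first estimate now follows from Lemma \ref{lemdefect}. The second follows from the first and from (\ref{taylor}), which gives
$$
	|\mathcal S(H^\sharp)|\lesssim[H]\Big(\la\chi,y^4\ra
	+\|y^2\chi\|_2\big(\|\varphi_x\|_2+\|y\varphi_y\|_2\big)\Big)\lesssim[H]\,D.
	\eqno\qedhere
$$
\end{proof}

We can now describe the initial data.

\begin{defi}\label{defilayer}
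	Let $A>0$ and $\eps\leq\eta\leq\sqrt\eps$. An \emph{$(A,\eta)$-layer} is a compactly supported function $\chi_0$ with values in $[0,1]$, vanishing for $y>a$, whose rescaled momentum $\mu_0^\eps$ and defect satisfy
	$$
	\int\mu^\eps_0\,dX\leq A,\qquad D\leq A\eta\delta^2.
	$$
	The \emph{flow generated by} $\chi_0$ is the solution of (\ref{euler}) with initial vorticity
	$$
	\omega_0=\chi_0+f(\Psi-G\chi_0).
	$$
\end{defi}

All estimates below are uniform in $\eta$. We fix a smooth, even, compactly supported probability density $\varrho$, and write $\varrho_\ell=\ell^{-1}\varrho(\cdot/\ell)$ and $j_\ell=\ell^{-1}j(\cdot/\ell)$.

\begin{prop}\label{propdata}
	Let $\mu_0$ be a nonnegative finite measure on $\X$. There is $A>0$ such that for all small $\eps$ and all $\eta\in[\eps,\sqrt\eps]$ there exists a smooth $(A,\eta)$-layer with
	$$
	|p*(\mu_0^\eps-\mu_0)|_{W^{1,1}}\lesssim\eps/\eta.
	$$
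\end{prop}

\begin{proof}
Let $\ell=\eps/\eta$ and $\mu_0^\eps=\varrho_\ell*\mu_0$. If $\X=\R$, we multiply this function by a smooth cutoff that removes a mass at most $\eps$. The stated estimate holds because $p'$ has bounded variation. The function $m$ given by (\ref{momentum}) satisfies $|m|_\infty\lesssim\eta\delta$ and $|m|_{H^1}^2\lesssim\eta\delta^2$.

Take $\chi_0={\bf 1}_{\{y<\rho\}}$ with $\rho=\sqrt{2m}$, so that $d=0$. The function $\phi^0$ minimizes $\|\varphi_x\|_2^2+\|\varphi_y+M\|_2^2$ over $H^1_0(S)$. For
$$
	\varphi=\tfrac12(\rho-y)_+^2-m(1-y/h)
$$
we have $\varphi_y+M=m/h$ and $|\varphi_x|\leq2|m_x|$. Hence $D\lesssim|m|_{H^1}^2$ by (\ref{defect}). For fixed $\eps$, both $D$ and $m\in L^1$ depend continuously on $\chi_0\in L^1(S;[0,1])$, so we may replace $\chi_0$ by a smooth approximation.
\end{proof}

\subsection{Equation on the momentum}

We measure the remainder $Z$ by
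$$
	F=\|q\|_2^2+\la q,Gq\ra,
$$
and we set $b=k*m$. The following conditions are assumed in this subsection and will be propagated in \S\ref{sectlarge}:
\begin{equation}\label{boot}
\begin{gathered}
	\operatorname{supp}\chi\subset\{y\leq2a\},\qquad
	\operatorname{supp}w\subset\{y\geq3a\},\\
	D+F\leq\delta^2,\qquad \int\mu^\eps\,dX\leq A+1.
\end{gathered}
\end{equation}
They imply that $Y$ and $Z$ are outer fields and that $|m|_1\lesssim\delta$. Since $G$ has norm $O(\eps^{-2})$ from $H^l$ to $H^{l+2}$, they also imply
\begin{equation}\label{crude}
	\|Y\|_{H^2}+\|Z\|_{H^2}+\|\phi\|_3+\|w\|_2=O_*(\delta).
\end{equation}

\begin{lemm}\label{lemouter}
	Assume (\ref{boot}). Then $|\theta_Y+b|_{W^{1,\infty}}=O_*(\delta^2)$ and
	\begin{equation}\label{YZ}
	\eps|b|_\infty+|b'|_{W^{3,\infty}}+[Y]\lesssim\delta,\qquad
	\eps|\theta_Z|_\infty+[Z]\lesssim\sqrt F.
	\end{equation}
	The function $\phi^\flat=\phi+be$ satisfies $\|\phi^\flat_x\|_2\lesssim\sqrt{D+F}$ and, for $y\geq a$,
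	\begin{equation}\label{flat}
	|\phi^\flat_x|\lesssim\Lambda,\qquad
	|\phi^\flat_y|\lesssim\Lambda+\eps^{-1}\sqrt F,\qquad
	\Lambda:=\sqrt{(D+F)|\log\eps|}+\delta^2.
	\end{equation}
\end{lemm}

\begin{proof}
{\bf Step 1.} For $y\geq4a$ and $|y'|\leq2a$, the kernel of $G_0$ is smooth, odd in $y'$, and exponentially decaying in $x-x'$. It therefore equals $y'\Pi_0(x-x',y)+O(y'^3e^{-|x-x'|})$, with the same bound for the derivatives of the remainder in $(x,y)$. By (\ref{control}), $V\phi^0=-V\Pi_0*m+O(D)$ in $H^6$, and so
$$
	Y=-R*m+O(\eps^{-2}D)\quad\mbox{ in }H^6.
$$
This gives the estimate on $\theta_Y+b$. Since $R-ke$ is regular and $|m|_2\lesssim\sqrt D$, it also gives
\begin{equation}\label{Ybe}
	\|Y+be\|_{H^6}\lesssim\sqrt D.
\end{equation}
By Lemma \ref{lemkernel}, $b=(2\nu\eps)^{-1}e^{-\eps|x|}*j*m$, and the bounds on $b$ follow from $|m|_1\lesssim\delta$. As $e''=-\eps^2e$ for $y\leq4a$, we deduce $[Y]\lesssim\delta$.

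\noindent
{\bf Step 2.} We have
$$
	\|Z_x\|_2^2+\eps^2\|Z\|_2^2\leq\la Z,(-\Delta-V)Z\ra=\la q,Gq\ra.
$$
Interior estimates then give the second part of (\ref{YZ}). Since $\phi^\flat=\phi^0+(Y+be)+Z$, the bound on $\|\phi^\flat_x\|_2$ follows as well.

\noindent
{\bf Step 3.} If $\varphi$ vanishes on the lid, then
$$
	\sup_{y\geq a}|\nabla\varphi|\lesssim\|\varphi\|_2
	+|\log\delta|^{1/2}\|\Delta\varphi\|_{L^2(y>a/2)}+\delta^2\|\Delta\varphi\|_\infty.
$$
Indeed, after odd reflection in the lid, $\varphi$ is on each disc of radius $a/2$ the sum of a harmonic function and a Newtonian potential, and one splits the kernel of the latter at distance $\delta^2$. By (\ref{control}), this gives $|\nabla\phi^0|\lesssim\Lambda$ for $y\geq a$.

Write $Z=Z_1(x)e(y)+Z^\perp$, with $Z^\perp$ orthogonal to $e$ for each $x$. Then $\|Z^\perp\|_{H^2}\lesssim\|q\|_2$ and $\|\Delta Z^\perp\|_\infty\lesssim1$, so that $|\nabla Z^\perp|\lesssim\Lambda$ for $y\geq a$. Finally $\nu(\eps^2-\dx^2)Z_1=-\int eq\,dy$, whence $|Z_1'|_{H^1}+\eps|Z_1|_{H^1}\lesssim\sqrt F$. With (\ref{Ybe}), this proves (\ref{flat}).
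\end{proof}

\begin{prop}\label{propmom}
	Assume (\ref{boot}) and let $c=b-\theta_Z$. For all $\theta\in W^{2,\infty}$,
	\begin{equation}\label{mom}
	\frac{d}{dt}\int m\theta=\int m(c\theta'-c'\theta)
	+O(D)|\theta'|_{W^{1,\infty}}+O_*(\delta^3)|\theta|_{W^{1,\infty}}.
	\end{equation}
	In particular $m_t=O_*(\delta^2)$ in the dual of $W^{2,\infty}$.
\end{prop}

\begin{proof}
Let $H=Y+Z$. By (\ref{weak}), the left-hand side equals $\mathcal S(y\theta)+\la\chi,\{H,y\theta\}\ra$. The first term is estimated by Lemma \ref{lemstress}. By (\ref{taylor}) and (\ref{control}), the second is
$$
	\int m(\theta_H'\theta-\theta_H\theta')+O([H]D)|\theta|_{W^{1,\infty}}.
$$
It remains to use $\theta_H=-c+O_*(\delta^2)$ and $[H]\lesssim\delta$, from Lemma \ref{lemouter}.
\end{proof}

\section{Large time analysis and rigorous justification}

\subsection{Large time estimates}\label{sectlarge}

We prove here that the layer keeps a small defect, and that the current keeps responding statically, over the CH time scale.

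\begin{prop}\label{proplarge}
	Let $A,T>0$. For $\eps$ small enough, the flow generated by any $(A,\eta)$-layer satisfies (\ref{boot}) on $[0,T/\delta]$, and
	\begin{equation}\label{large}
	D\lesssim\eta\delta^2,\qquad F\lesssim\eta^2\delta^2.
	\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1.} We introduce an energy that controls $F$. Let $\Phi'=f$ and
\begin{align*}
	B&=\sup_{s\in\R}\big[\Phi(\Psi+s)-\Phi(\Psi)-(U'+w)s\big],\\
	E&=\iint B-\tfrac12\|\nabla\phi\|_2^2+\tfrac12\la\chi,G\chi\ra.
\end{align*}
By Taylor's formula, $B\geq-ws-\frac12Vs^2-C|s|^3$ for all $s$. We take $s=\phi-\kappa q$ with $\kappa>0$ small and fixed. Since $q$ is bounded,
$$
	B\geq-w\phi-\tfrac12V\phi^2+\tfrac\kappa2q^2-C|\phi|^3.
$$
Now $-\la w,\phi\ra=\|\nabla\phi\|_2^2+\la\chi,\phi\ra$ and, because $\phi+G\chi=Z$,
$$
	\la\phi,(-\Delta-V)\phi\ra+2\la\chi,\phi\ra+\la\chi,G\chi\ra=\la q,Gq\ra.
$$
Therefore
\begin{equation}\label{coercive}
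	F\lesssim E+C\|\phi\|_3^3.
\end{equation}

We can write $B=\Gamma(U'+w)+(U'+w)\Psi-\Phi(\Psi)$, where $\Gamma(z)=\sup_s[\Phi(s)-zs]$ is finite on the range of $f$. Since $U'+w$ is transported, the derivative of $B$ along a particle path is $wU\phi_x$. The functions $\chi$ and $w$ are locally Lipschitz in time with values in $H^{-1}$, so the quadratic terms of $E$ may be differentiated by means of (\ref{weak}). This gives $\frac{d}{dt}\frac12\|\nabla\phi\|_2^2=\la\chi+w,U\phi_x\ra$. As $U\phi_x=\{\psi,\Psi\}$ and $G\chi-\Psi=Z-\psi$, we obtain
\begin{equation}\label{Eprime}
	\frac{dE}{dt}=\la\chi,\{\psi,G\chi-\Psi\}\ra=\la\chi,\{\psi,Z\}\ra.
\end{equation}

\noindent
{\bf Step 2.} We examine the initial state. Let $s=-G\chi_0=\phi^0+Y$. The maximum principle holds for the positive operator $-\Delta-V$, so $s\leq0$, and $w=f(\Psi+s)-f(\Psi)$ vanishes for $y\leq4a$. The function $q_1=w+Vs$ is $O(s^2)$ and is supported in $y\geq4a$. One has $\Delta Z=q_1$ and $q=q_1+VZ$.

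By Lemma \ref{lemdefect}, $s=O_*(\delta)$ in $L^3(S)$ and in $H^1(y>4a)$. Hence $F(0)=O_*(\delta^4)$. The supremum defining $B$ is attained at $s$, so $B=\frac12Vs^2+O(|s|^3)$. Since $\la\chi_0,G\chi_0\ra=\|\nabla s\|_2^2-\la Vs,s\ra$, we find
$$
	E(0)=O(\|s\|_3^3)+\la s,q_1\ra-\tfrac12\|\nabla Z\|_2^2\leq O_*(\delta^3).
$$

Thus (\ref{boot}) holds with room to spare at $t=0$. The quantities in (\ref{boot}) are continuous in time and particles move with bounded speed. It therefore suffices to assume (\ref{boot}) on $[0,t_1]\subset[0,T/\delta]$, to prove (\ref{large}) there, and to improve each condition strictly.

\noindent
{\bf Step 3.} We estimate $D$. By (\ref{weak}) and (\ref{split}),
$$
	\frac{dD}{dt}=\la\chi,\{\psi,\Psi+\phi^0\}\ra=-\mathcal S(Y+Z).
$$
Lemmas \ref{lemstress} and \ref{lemouter} bound the right-hand side by $C\delta D$. Gronwall's lemma gives $D\lesssim\eta\delta^2$.

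\noindent
{\bf Step 4.} We estimate $F$. By (\ref{Eprime}),
$$
	\frac{dE}{dt}=\mathcal S(Z)+\la\chi,\{Y,Z\}\ra,\qquad |\mathcal S(Z)|\lesssim D\sqrt F.
$$
The function $\{Y,Z\}$ is odd in $y$ and is $O_*(\delta^2)$ in $C^3(y\leq2a)$. Hence
$$
	\{Y,Z\}=y(\theta_Y'\theta_Z-\theta_Y\theta_Z')+O_*(\delta^2)y^3.
$$
Using (\ref{control}), Lemma \ref{lemouter} and the oddness of $k'$, we get
$$
	\la\chi,\{Y,Z\}\ra=\int m(b\theta_Z'-b'\theta_Z)+O_*(\delta^4)
	=\mathcal T(\theta_Z')+O_*(\delta^4),
$$
where
$$
	\mathcal T(\lambda)=\iint\Big(k(x-x')\lambda(x)-\tfrac12k'(x-x')\int_{x'}^x\lambda\Big)m(x)m(x')\,dx'dx.
$$
In the periodic case $x$ ranges over a period and $x'$ over $\R$. By Lemma \ref{lemkernel}, $\mathcal T(\lambda)=O_*(\delta^2)|\lambda|_\infty$.

This bound is not good enough, but $\theta_Z'$ is almost a time derivative. Let $\vartheta_0(y)$ be a smooth cutoff, equal to $0$ for $y\leq2a$ and to $1$ for $y\geq3a$, and set
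$$
	H^x(x',y)=\frac{\vartheta_0(y)}{U(y)}\,\Pi(x-x',y),\qquad \lambda(t,x)=\la w,H^x\ra,
$$
with $H^x$ periodized if necessary. By (\ref{green}), $U\gtrsim\eps^2$ on $[2a,h]$, so that $|\lambda|_{W^{2,\infty}}=O_*(\delta)$. Green's formula gives $\theta_Z=-\int_0^h\Pi*q\,dy$. Since $w=O_*(\delta)$ in $L^2$ and $\nabla\phi=O_*(\delta)$ uniformly on $y\geq3a$, the second identity in (\ref{weak}) yields
$$
	\lambda_t=-\theta_Z'+\la w,\{\phi,H^x\}\ra=-\theta_Z'+O_*(\delta^2)\quad\mbox{ in }L^\infty.
$$
When $\mathcal T(\lambda)$ is differentiated in time, the terms containing $m_t$ pair it with a function that is $O_*(\delta^2)$ in $W^{2,\infty}$. By Proposition \ref{propmom} they are $O_*(\delta^4)$. Consequently
$$
	\frac{d}{dt}\big(E+\mathcal T(\lambda)\big)\leq CD\sqrt F+O_*(\delta^4),\qquad
	\mathcal T(\lambda)=O_*(\delta^3).
$$
We integrate over a time at most $T/\delta$, and use (\ref{coercive}), (\ref{crude}) and Steps 2 and 3:
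$$
	\sup_{[0,t_1]}F\lesssim\eta\delta\sup_{[0,t_1]}\sqrt F+O_*(\delta^3).
$$
Since $O_*(\delta^3)\lesssim\eps^2\delta^2\leq\eta^2\delta^2$, this proves (\ref{large}). In particular $D+F\leq\delta^2/2$.

\noindent
{\bf Step 5.} We control the supports. Let $I=\Psi-be=\psi-\phi^\flat$. Proposition \ref{propmom} gives $b_t=O_*(\delta^2)$. Along a particle path in $y\geq a$, we deduce from (\ref{flat}) and (\ref{large}) that
$$
	\frac{dI}{dt}=-b_te+\phi^\flat_x(U-be')+\phi^\flat_yb_xe=O\big(\delta\sqrt{\eta|\log\eps|}\big).
$$
Since $I=\Psi+O(\delta/\eps)$, the value of $\Psi$ changes by $o(1)$ along any part of a path that lies in $y\geq a$. Thus a particle starting in $y\leq a$ stays in $y\leq\frac32a$, and a particle starting in $y\geq4a$ stays in $y\geq\frac72a$. Particles starting in $y<4a$ carry $U'+w=1$. Hence $\chi=0$ for $y>\frac32a$ and $w=0$ for $y<\frac72a$.

\noindent
{\bf Step 6.} We take $\theta=1$ in (\ref{mom}). Since $\int mb'=0$, we get $\frac{d}{dt}\int m=O(\eta\delta^2)$. Therefore $\int\mu^\eps\,dX\leq A+O(\eta)$, which completes the proof.
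\end{proof}

\subsection{Rigorous justification of the Camassa-Holm equation}

\begin{theo}\label{theo1}
	Let $U$ be an admissible current, $N\geq N_0$ and $A,T>0$. Let $u$ be a solution of (\ref{CH}) with bounded momentum on $[0,T]$, on the line or on the circle. There are $\eps_0,C>0$ such that the following holds for $\eps\leq\eps_0$ and $\delta=\eps^N$.

	Let $\bv$ be the flow generated by any $(A,\eta)$-layer, and set
	$$
	\err=\eta+|p*\mu_0^\eps-u(0)|_{W^{1,1}}.
	$$
	Then, for all $t\in[0,T/\delta]$, with $\tau=\delta t$ and $X=\eps x$,
	\begin{align}
	|p*\mu^\eps(\tau)-u(\tau)|_{W^{1,1}}&\leq C\err,\label{est1}\\
	\sup_{x,\ y\geq a}\Big|\frac\eps\delta\big(v_1+U(y)\big)-U'(y)u(\tau,X)\Big|&\leq C\err,\label{est2}\\
	\Big\|\frac1\delta v_2+U(y)u_X(\tau,X)\Big\|_{L^2(dXdy)}&\leq C\sqrt\err.\label{est3}
	\end{align}
	If the initial momentum of $u$ is nonnegative then, for a suitable $A$, there are smooth layers with $\err\leq C\sqrt\eps$.
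\end{theo}

\begin{rema}
{\bf i.} Integrating (\ref{est2}) from the lid gives $\psi=\Psi-\frac\delta\eps(Uu+O(\err))$. For fixed $y_0\in(a,1)$, the streamline $\psi=\Psi(y_0)$ is therefore the graph $y=y_0+\frac\delta\eps(u+O(\err))$: the streamlines of the current take the shape of the CH solution.\\
{\bf ii.} The function $u(\tau,X+\frac\kappa2\tau)-\frac\kappa2$ solves the CH equation with an additional linear term $\kappa u_X$. The periodic case thus also covers the solutions of that equation with $u-u_{XX}+\frac\kappa2\geq0$.
\end{rema}

\begin{proof}
The last assertion is Proposition \ref{propdata} with $\eta=\sqrt\eps$.

\noindent
{\bf Step 1.} We show that a regularization of $p*\mu^\eps$ is consistent with (\ref{CH}). Set
$$
	\mathcal A(p,\mu,\vartheta)=\int\mu\big((p*\mu)\vartheta'-(p'*\mu)\vartheta\big)\,dX.
$$
By Lemma \ref{lemkernel},
\begin{equation}\label{bscaled}
	b(t,x)=\frac\delta\eps\,(j_\eps*p*\mu^\eps)(\tau,X).
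\end{equation}
Let $\tilde\mu=\varrho_\eps*\mu^\eps$ and $\tilde u=p*\tilde\mu$, and let $|\vartheta|_{W^{1,\infty}}\leq1$. We apply (\ref{mom}) to $\theta(x)=(\varrho_\eps*\vartheta)(\eps x)$, for which $|\theta'|_{W^{1,\infty}}\lesssim\eps$. By (\ref{YZ}) and (\ref{large}),
$$
	\frac{d}{d\tau}\int\tilde\mu\vartheta=\mathcal A(j_\eps*p,\mu^\eps,\varrho_\eps*\vartheta)+O(\eta).
$$

We claim that the main term equals $\mathcal A(p,\tilde\mu,\vartheta)+O(\eps)$. For the first half of $\mathcal A$, note that $\tilde u$ is uniformly Lipschitz and differs from $j_\eps*p*\mu^\eps$ by $O(\eps)$. Hence
$$
	\varrho_\eps*(\tilde u\vartheta')=(j_\eps*p*\mu^\eps)\,(\varrho_\eps*\vartheta')+O(\eps)
$$
uniformly, and we integrate this against $\mu^\eps$. For the second half, we write
$$
	\int\mu(p'*\mu)\vartheta=\tfrac12\iint K(X,X')\mu(X)\mu(X'),\quad
	K=p'(X-X')\big(\vartheta(X)-\vartheta(X')\big).
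$$
The function $p'$ is Lipschitz except for a jump at the origin. Thus $K$ is uniformly Lipschitz, and replacing $\mu^\eps$ by $\tilde\mu$ costs $O(\eps)$. Moreover $|j_\eps*p'-p'|(X)\lesssim\eps+\eps/|X|$, where $|X|$ is the distance to the origin in $\X$. Replacing $p$ by $j_\eps*p$ and $\vartheta$ by $\varrho_\eps*\vartheta$ therefore changes $K$ by $O(\eps)$ uniformly. The claim follows.

Convolution with $p$ or $p'$ maps $L^\infty$ to $W^{1,\infty}$. By duality, the function $\tilde u$, which is smooth in $X$, satisfies
$$
	\tilde u_\tau+\tilde u\tilde u_X+p'*\big(\tilde u^2+\tfrac12\tilde u_X^2\big)=\mathcal R,\qquad
	|\mathcal R|_{W^{1,1}}\lesssim\eta.
$$

\noindent
{\bf Step 2.} We compare $\tilde u$ and $u$ in $W^{1,1}$, as in the uniqueness proof of \cite{CM}. Let $z=\tilde u-u$ and $J=\tilde u^2-u^2+\frac12(\tilde u_X^2-u_X^2)$. Both momenta are bounded measures, so $|J|_1\lesssim|z|_{W^{1,1}}$. We have
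\begin{align*}
	z_\tau&=-\tilde uz_X-zu_X-p'*J+\mathcal R,\\
	(z_X)_\tau+(\tilde uz_X)_X&=-(zu_X)_X+J-p*J+\mathcal R_X.
\end{align*}
Since $u_X$ has bounded variation and $|z|_\infty\lesssim|z|_{W^{1,1}}$, both right-hand sides are measures of mass at most $C(|z|_{W^{1,1}}+\eta)$. The continuity equation with the smooth velocity $\tilde u$ preserves the total variation of measures. Duhamel's formula and Gronwall's lemma give $|z(\tau)|_{W^{1,1}}\lesssim|z(0)|_{W^{1,1}}+\eta$. As $\varrho_\eps*p-p$ and $j_\eps*p-p$ are $O(\eps)$ in $W^{1,1}$, this proves (\ref{est1}), and also
\begin{equation}\label{bu}
	|j_\eps*p*\mu^\eps-u|_{W^{1,1}}\lesssim\err.
\end{equation}

\noindent
{\bf Step 3.} We have $v_1+U=be'-\phi^\flat_y$ and $v_2=-b_xe+\phi^\flat_x$. By (\ref{flat}) and (\ref{large}), $\frac\eps\delta|\phi_y^\flat|\lesssim\eta$ for $y\geq a$, so (\ref{est2}) follows from (\ref{bscaled}) and (\ref{bu}). The function $\delta^{-1}b_x-u_X$ is $O(\err)$ in $L^1(dX)$ and bounded, hence $O(\sqrt\err)$ in $L^2(dX)$. Since $\|\phi_x^\flat\|_2\lesssim\sqrt\eta\,\delta$, we obtain (\ref{est3}).
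\end{proof}

\subsection{The free surface}\label{sectsurf}

We now take $\X=\R/L\mathbb Z$ and replace the lid by a free surface $y=h+\zeta(t,x)$. With $P$ the deviation from the hydrostatic pressure and ${\bf n}=(-\zeta_x,1)$, the water waves equations are
\begin{equation}\label{ww}
	\left\lbrace
	\begin{array}{ll}
	\bv_t+\bv\cdot\nabla\bv+\nabla P=0,\quad\nabla\cdot\bv=0&\mbox{ for }0<y<h+\zeta,\\
	v_2=0&\mbox{ at }y=0,\\
	\zeta_t=\bv\cdot{\bf n},\quad P=g\zeta&\mbox{ at }y=h+\zeta.
	\end{array}\right.
\end{equation}
In our units, $g^{-1/2}$ is the Froude number of the current.

\begin{theo}\label{theo2}
	Let $U$ be an admissible current and $N\geq N_0$. Let $u$ be a periodic solution of (\ref{CH}) with bounded nonnegative momentum on $[0,T]$, and let $\overline u$ be its mean. For all small $\eps$ there is $g_0(\eps)$ such that, for $g\geq g_0(\eps)$, the equations (\ref{ww}) have a smooth solution of period $L/\eps$ on $[0,T/\delta]$ with
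	$$
	\Big|\frac{g}{\nu\delta\eps}\,\zeta+u-\overline u\Big|_{L^2(dX)}
	+\Big|\frac\eps\delta\big(v_1|_{y=h+\zeta}+U(h)\big)-U'(1)u\Big|_\infty\leq C\eps^{1/4}
	$$
	at all these times. Here $u=u(\delta t,\eps x)$, and $C$ is independent of $\eps$ and $g$.
\end{theo}

The proof combines Theorem \ref{theo1} with a rigid lid limit. The latter rests on standard energy estimates with Alinhac's good unknown \cite{Al}, as in \cite{MR,CaL,Fr}. We include it because we need it for a periodic current and on a prescribed time interval.

We use the classical local theory of (\ref{ww}) in the following form (see \cite{Li,CS}, and \cite{CaL,WZZZ} for a flat bed; the periodic case is no different). For fixed $g$, smooth data with positive depth and positive Taylor coefficient $\mathfrak a=g-P_y|_{y=h+\zeta}$ give rise to a smooth solution. It can be continued as long as these two quantities stay away from zero and all Sobolev norms stay bounded.

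\begin{prop}\label{proplid}
	Let $(\bar\bv,\bar P)$ be a smooth periodic solution of the Euler equations in $S$ on $[0,t_0]$, where $\bar P(t,\cdot,h)$ has zero mean. For large $g$, (\ref{ww}) has a smooth solution on $[0,t_0]$ such that, as $g\to\infty$ and uniformly in time,
	$$
	g\zeta\to\bar P|_{y=h}\ \mbox{ in }L^2,\qquad
	\bv|_{y=h+\zeta}\to\bar\bv|_{y=h}\ \mbox{ in }L^\infty.
	$$
\end{prop}

\begin{proof}
In this proof the constants depend on $(\bar\bv,\bar P)$ and $t_0$, but not on $g$.

\noindent
{\bf Step 1.} We construct an approximate solution. Extend $\bar P$ and the stream function $\bar\psi$ smoothly to $y\leq h+1$, and set
$$
	\zeta^a=g^{-1}\bar P|_{y=h},\qquad \psi^a=\bar\psi+y\,\psi_1(t,x),\qquad
	P^a=\bar P+\bar P|_{y=h}-\bar P|_{y=h+\zeta^a}.
$$
Here $\psi_1=O(g^{-1})$ is chosen so that $\psi^a|_{y=h+\zeta^a}=\bar\psi|_{y=h}+\dx^{-1}\zeta^a_t$. The corresponding velocity $\bv^a$ is divergence free, and $(\bv^a,P^a,\zeta^a)$ satisfies the boundary conditions of (\ref{ww}). It satisfies the momentum equation up to $O(g^{-1}+(y-h)_+^2)$. We solve (\ref{ww}) with the initial values of $(\bv^a,\zeta^a)$.

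We straighten the fluid domain by $y=\sigma=z+\frac zhe^{(z-h)|\dx|}\zeta$, $0<z<h$, and measure $\bv$ in these coordinates. Let
$$
	\mathcal N_s=1+\|\bv\|_{H^s}+\sqrt g\,|\zeta|_{H^s}.
$$
We work on an interval where $\mathcal N_5\leq2+\sup_{[0,t_0]}\|\bar\bv\|_{H^5}$.

\noindent
{\bf Step 2.} We show that $\mathcal N_s\leq C_s$ for every integer $s\geq6$. The pressure solves $-\Delta P=\partial_iv_j\partial_jv_i$, with $P_y=0$ on the bed and $P=g\zeta$ on the surface. Elliptic regularity and tame product estimates give, for $s\geq5$,
\begin{equation}\label{tame}
	\sqrt g\,\|\sigma-z\|_{H^s}+\|\sigma_t\|_{H^{s-1}}+g^{-1/2}\|\nabla P\|_{H^{s-1}}\lesssim\mathcal N_s.
\end{equation}
Hence $\|\bv_t\|_{H^4}\lesssim\sqrt g$, and differentiating the pressure problem in time gives $\|P_t\|_{H^3}\lesssim g$. Therefore $\mathfrak a=g+O(\sqrt g)$ and $|\mathfrak a_t|+|\mathfrak a_x|\lesssim g$.

Let $\partial^s$ denote the $s$-th derivative in $x$ at fixed $z$, and let $\dot\varphi=\partial^s\varphi-(\partial^s\sigma)\varphi_y$. If $\partial$ is an Eulerian derivative in $t$, $x$ or $y$, then $\partial^s(\partial\varphi)-\partial\dot\varphi$ consists of $(\partial^s\sigma)\partial\varphi_y$ and of bounded multiples of products $\partial^l\nabla_{t,x,z}\sigma\,\partial^{s-l}\varphi_y$ with $1\leq l\leq s-1$. The derivative $\sigma_t$ occurs only if $\partial=\dt$. With (\ref{tame}) we obtain, in $L^2$,
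\begin{gather*}
	(\dt+\bv\cdot\nabla)\dot\bv+\nabla\dot P=O(\mathcal N_s),\qquad
	\nabla\cdot\dot\bv=O(g^{-1/2}\mathcal N_s),\qquad \dot P=O(g^{1/2}\mathcal N_s).
\end{gather*}
On the bed $\dot v_2=0$, and on the surface
$$
	\dot P=\mathfrak a\,\partial^s\zeta,\qquad
	(\dt+v_1\dx)\partial^s\zeta=\dot\bv\cdot{\bf n}+O(g^{-1/2}\mathcal N_s).
$$
Multiplying the equation for $\dot\bv$ by $\dot\bv$ and integrating over the fluid domain gives
$$
	\frac{d}{dt}\Big(\iint|\dot\bv|^2+\int\mathfrak a\,|\partial^s\zeta|^2\Big)\lesssim\mathcal N_s^2.
$$
In the straightened domain the vorticity is carried by the field $(v_1,(v_2-\sigma_xv_1-\sigma_t)/\sigma_z)$. This field is tangent to the boundary, uniformly Lipschitz, and $O(\mathcal N_s)$ in $H^{s-1}$. Thus $\frac{d}{dt}\|\omega\|_{H^{s-1}}^2\lesssim\mathcal N_s^2$. Since the divergence and the curl determine $\bv_z$ from $\bv_x$ and $\omega$,
$$
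	\|\bv\|_{H^s}\lesssim\|\bv\|_2+\|\dot\bv\|_2+\|\omega\|_{H^{s-1}}+g^{-1/2}\mathcal N_s.
$$
For $s=6$ the last term is absorbed when $g$ is large. For larger $s$ it only involves $|\zeta|_{H^s}$ and $\|\bv\|_{H^{s-1}}$, so we can proceed by induction without a further condition on $g$. Gronwall's lemma yields $\mathcal N_s\leq C_s$.

\noindent
{\bf Step 3.} We estimate ${\bf W}=\bv-\bv^a$ and $\tilde\zeta=\zeta-\zeta^a$. Since $\zeta=O(g^{-1/2})$, the residual of Step 1 is $O(g^{-1})$ in the fluid domain. Integrating over this domain,
$$
	\frac12\frac{d}{dt}\|{\bf W}\|_2^2+\int(P-P^a)\,{\bf W}\cdot{\bf n}\,dx\lesssim\|{\bf W}\|_2^2+g^{-2}.
$$
On the surface $\bv^a\cdot{\bf n}=\dx[\psi^a(t,x,h+\zeta)]$. The boundary conditions and the mean value formula give
$$
	P-P^a=(g-A_1)\tilde\zeta,\qquad {\bf W}\cdot{\bf n}=\tilde\zeta_t-(A_2\tilde\zeta)_x,
$$
with $A_1,A_2$ bounded in $C^1_{t,x}$. The surface integral is therefore $\frac12\frac{d}{dt}\int(g-A_1)\tilde\zeta^2+O(g|\tilde\zeta|_2^2)$, and we conclude that
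$$
	\|{\bf W}\|_2^2+g|\tilde\zeta|_2^2\lesssim g^{-2}.
$$
By interpolation with Step 2, $\|\bv-\bar\bv\|_{H^5}+\sqrt g\,|\zeta|_{H^5}\to0$. For large $g$, the assumed bound on $\mathcal N_5$ is thus never attained, and the solution exists on $[0,t_0]$. Both limits follow, since $g|\tilde\zeta|_2\lesssim g^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
We take the smooth layer of Proposition \ref{propdata} with $\eta=\eps^{3/4}$, so that $\err\lesssim\eps^{1/4}$. The flow it generates is smooth, and its pressure $\bar P$ is periodic because the flux is constant. By (\ref{est2}) and Proposition \ref{proplid}, it suffices to show that, modulo functions of time,
\begin{equation}\label{pressure}
	\bar P|_{y=h}=-\nu\delta\eps\big(u+O(\eps^{1/4})\big)\quad\mbox{ in }L^2(dX).
\end{equation}

Let $v_h=-\phi_y|_{y=h}$. On the lid the momentum equation reads
$$
	\dt v_h+\dx\big(\bar P-U(h)v_h+\tfrac12v_h^2\big)=0.
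$$
Let $\gamma(x)$ be smooth and periodic with zero mean. Let $H$ be the harmonic function equal to $0$ on the bed and to $\gamma$ on the lid. Then $\|H_x\|_2+\eps\|H\|_{H^1}\lesssim|\gamma'|_2$, and Green's formula gives $\int v_h\gamma=-\la\chi+w,H\ra$. By (\ref{weak}),
$$
	\int\big(\bar P-U(h)v_h+\tfrac12v_h^2\big)\gamma'
	=\la q,UH_x\ra-\mathcal S(H)-\la\chi,\{Y+Z,H\}\ra-\la w,\{\phi,H\}\ra.
$$
The first term is $O(\sqrt F)|\gamma'|_2$. The others are $O_*(\delta^2)|\gamma'|_2$ by Lemmas \ref{lemstress} and \ref{lemouter}; for the third one we use that $\{Y+Z,H\}$ vanishes on the bed and that $|m|_1\lesssim\delta$. Also $v_h^2=O_*(\delta^2)$.

Hence, modulo constants, $\bar P-U(h)v_h$ is $O(\eta\delta)$ in $L^2(dx)$, that is, $O(\eps^{5/4}\delta)$ in $L^2(dX)$. Finally $v_h=be'(h)+O(\eta\delta/\eps)$ by (\ref{flat}). Then (\ref{green}), (\ref{bscaled}) and (\ref{bu}) give $U(h)v_h=-\nu\delta\eps(u+O(\err))$, which proves (\ref{pressure}).
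\end{proof}

\subsection{Wave breaking}

We return to the rigid lid and consider the half channel $S_-=\{x<0,\ 0<y<h\}$, fed at $x=0$ by the undisturbed current. This means that $\psi=\Psi$ on $\partial S_-$, and that entering particles carry the vorticity $U'$, so that $\chi=w=0$ there. Layers are defined as before, with $G_0$ and $G$ now the Dirichlet operators of $S_-$.

The functions $\chi$ and $w$ remain bounded, $\|\chi\|_2$ is constant, and $\frac{d}{dt}\|w\|_2\lesssim\|w\|_2+\|\chi\|_2$. A global solution with transported vorticity is therefore obtained by the usual compactness argument, for instance after delaying $\phi$ in time. What follows applies to any such solution.

\begin{theo}\label{theo3}
	Let $U$ be an admissible current and $N\geq N_0$. Let $u$ be an odd solution of (\ref{CH}) on the line, with bounded momentum on $[0,T]$. Assume that $\mu\geq0$ for $X<0$, and that $\mu$ vanishes near $[0,T]\times\{0\}$. Then, for small $\eps$, there are smooth layers in $S_-$ whose flows satisfy (\ref{est1})--(\ref{est3}) in $S_-$ for $t\in[0,T/\delta]$, with $\err=\sqrt\eps$. Here $\mu^\eps$ is extended as an odd function.
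\end{theo}

\begin{rema}
Let $\mu(0)$ be smooth, odd and nonzero, with compact support away from $0$, and nonnegative for $X<0$. Then $u_X(0,0)=-\int_{-\infty}^0e^X\mu(0,X)\,dX<0$. By \cite[Theorem 4.1]{CE}, odd data in $H^3$ with negative slope at the origin break at a finite time $T^*$: the solution stays bounded and its slope does not.

The momentum is carried by the flow of $u$, which fixes the origin, so the theorem applies for every $T<T^*$. The same is true for a peakon and the opposite antipeakon before their collision. By (\ref{est2}) and (\ref{est3}),
\begin{gather*}
	\sup_{\tau<T^*}\ \limsup_{\eps\to0}\ \frac\eps\delta\,\|v_1(\tau/\delta)+U\|_{L^\infty(y\geq a)}<\infty,\\
	\sup_{\tau<T^*}\ \liminf_{\eps\to0}\ \frac1\delta\,\|v_2(\tau/\delta)\|_{\infty}=\infty.
\end{gather*}
On the scale of the wave, the amplitude thus stays bounded while the slope of the streamlines does not. Since $|u_X|_\infty\leq|\mu|_\infty$, (\ref{est1}) shows that the height of the layer, in units of $\sqrt{\delta\eps}$, is unbounded in the same sense. In this setting CH breaking describes an eruption of the layer from the bed.
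\end{rema}

\begin{proof}
Choose $X_1>0$ such that $\mu$ vanishes on $[0,T]\times[-3X_1,3X_1]$. We apply Proposition \ref{propdata} with $\eta=\sqrt\eps$ to the restriction of $\mu(0)$ to $X<0$; the layer can be taken to vanish for $X\geq-2X_1$. We enlarge $A$ so that $\int_{X<0}\mu(\tau)\leq A$ on $[0,T]$. In (\ref{boot}) all integrals are now taken over $x<0$.

\noindent
{\bf Step 1.} We check that the previous arguments apply as long as (\ref{boot}) holds. The Dirichlet operators of $S_-$ are those of the full strip acting on odd functions. Lemmas \ref{lemdefect} and \ref{lemouter} therefore hold for the odd extensions of $m$, $\phi$ and $q$. The identities (\ref{weak}) hold in $S_-$ with no condition on $H$ at the inlet, since $\chi=w=\phi=0$ there.

Lemma \ref{lemstress} holds if $\theta(0)=0$, and in particular for odd outer fields, because every boundary term at $x=0$ contains a factor $\theta$, $\phi^0$ or $\phi^0_y$. This gives (\ref{mom}) for odd $\theta$. For even $\theta$, both integrals in (\ref{mom}) vanish by parity. Entering particles have $B=0$, so (\ref{Eprime}) is unchanged.

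In Step 4 of the proof of Proposition \ref{proplarge} we define $\lambda$ with the \emph{even} extension of $w$. Applying (\ref{weak}) in $S_-$ to $H^x(x',y)+H^x(-x',y)$ produces the odd extension of $q$, so we again have $\lambda_t=-\theta_Z'+O_*(\delta^2)$. In Step 5, entering particles are followed from their time of entry.

Steps 1--5 of that proof thus give (\ref{large}) and improve the first three conditions in (\ref{boot}). The proof of Theorem \ref{theo1} uses only the total variation of the momenta, not their sign. It gives (\ref{est1})--(\ref{est3}) with $\err\lesssim\sqrt\eps$ on any interval where (\ref{boot}) holds.

\noindent
{\bf Step 2.} It remains to improve the bound on $\int_{X<0}\mu^\eps$, which is no longer almost conserved. We take two smooth cutoffs with values in $[0,1]$. The first, $\theta_1(x)$, vanishes near $0$ and equals $1$ for $x\leq-1$. The second, $\theta_2(X)$, equals $1$ on $[-X_1,0]$ and vanishes for $X\leq-2X_1$. Let
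$$
	\mathcal M(\tau)=\int_{X<0}\mu^\eps\,\theta_1(X/\eps)\,\theta_2(X)\,dX,\qquad \mathcal M(0)=0.
$$
By (\ref{est1}), $|\int(\mu^\eps-\mu)\vartheta|\lesssim\sqrt\eps\,|\vartheta|_{W^{1,\infty}}$ for every Lipschitz function $\vartheta$. In particular $\int_{X<0}\mu^\eps|\theta_2'|\lesssim\sqrt\eps$. Also $\int_{-1}^0m\,dx\leq|m|_2\lesssim\eps^{1/4}\delta$. The function $c$ is odd, so $|c(x)|\lesssim\delta|x|$ by (\ref{YZ}). We apply (\ref{mom}) to the odd extension of $\theta_1(x)\theta_2(\eps x)$ and find
$$
	\frac{d\mathcal M}{d\tau}\lesssim\mathcal M+\frac1\delta\int_{-1}^0m\,dx
	+\int_{X<0}\mu^\eps|\theta_2'|\,dX+\eta\lesssim\mathcal M+\eps^{1/4}.
$$
Hence $\mathcal M\lesssim\eps^{1/4}$, and
$$
	\int_{X<0}\mu^\eps\leq\frac1{\nu\delta}\int_{-1}^0m\,dx+\mathcal M
	+\int_{X<0}\mu^\eps(1-\theta_2)\leq A+C\eps^{1/4}.
$$
Therefore (\ref{boot}) holds on the whole interval $[0,T/\delta]$.
\end{proof}

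\end{document}
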